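\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
\def\d{\partial}
\def\un{{1\!\! 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\allowdisplaybreaks

\title[On the deformation of the Dubrovin--Zhang bracket]{On the Givental deformation of the Dubrovin--Zhang bracket: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Buryak, Posthuma, and Shadrin found a twelve-term formula for the infinitesimal action of the Givental group on the Poisson bracket of a Dubrovin--Zhang hierarchy. They later derived it from the quasi-Miura transformation, through a series of cancellations of nonlocal terms.

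We give a simpler proof in the same generality. Once the first derivatives of the free energy are treated as free variables, the deformation is a single Lie derivative, which is known in advance to be local. Its nonlocal terms can therefore be discarded without being computed, and the terms that remain are the twelve terms of the formula. We also find an explicit local vector field that generates the deformation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In~\cite{DubZha}, Dubrovin and Zhang attached an integrable hierarchy to each conformal semi-simple Frobenius manifold. Buryak, Posthuma, and Shadrin~\cite{BPS1} extended the equations and the first Poisson bracket to partition functions of arbitrary cohomological field theories. The operator of this bracket is $A=L\circ\d_x\circ L^*$, where $L$ is the linearization of the weak quasi-Miura transformation $v\mapsto w$ between the dispersionless and the full hierarchy. The hardest step of~\cite{BPS1} is a twelve-term formula for the variation of $A$ under the Lie algebra of the Givental group. It is used there to prove that $A$ is polynomial in the semi-simple case.

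A second derivation of that formula is the main result of~\cite{BPS2}. It is the simplest one known to us, and it is the work closest to ours. There the variation of $A$ is split into a genus $0$ part, which vanishes, and a part that involves all genera. The latter produces the twelve terms along with two kinds of nonlocal terms. Those that contain $\d_x^{-1}$ are cancelled using the Hamiltonian form of the full hierarchy and the skew-symmetry of $A$. Those proportional to first derivatives of the free energy are cancelled using three further lemmas~\cite[Lemmas~3, 10, and~11]{BPS2}. Polynomiality has since been approached through tautological relations and the double ramification hierarchy, see~\cite{BLS,BSS} and, for the bracket in rank one,~\cite{BCMS}. We use none of these results.

The aim of this paper is to show that neither kind of nonlocal term has to be followed. We keep the splitting of~\cite{BPS2}, but replace the first derivatives of the free energy by free variables $\varphi_a$. On pseudo-differential operators there is then a well-defined truncation, which sets $\varphi_a=0$ and deletes the non-positive powers of $\d_x$. The chain rule, applied to the transformation $v\mapsto w$ itself rather than to $L$ or $A$, shows that the truncation fixes the variation of $A$. So we may truncate term by term, and the formula follows from the Leibniz rule. The proof uses neither the Hamiltonian form of the full hierarchy nor the invariance of $A$ under its flows. Moreover, each intermediate operator is well defined, whereas in~\cite{BPS2} this holds only for the total sum.

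The tools are known. Adjoining the one-point functions is the tau-cover of~\cite{DubZha}; Liu, Wang, and Zhang~\cite{LWZ} use it in a related locality problem for Virasoro symmetries. For the variational calculus see~\cite{Olv}, and for Lie derivatives along weakly nonlocal vector fields see~\cite{Ser}. Our Lemma~\ref{lem:bilocal} generalizes the genus $0$ vanishing of~\cite[Lemma~7]{BPS2}. Behind it is a skew-symmetric bilocal Hamiltonian, of the kind used for spin chains in~\cite{BBL}. Numbered references to~\cite{BPS1,BPS2} follow the arXiv versions.

\subsection{Organization of the paper}
Section~\ref{sec:basic} contains the definitions and two lemmas of variational calculus. In Section~\ref{sec:miura} we show that the variation of the quasi-Miura transformation is local. In Section~\ref{sec:formula} we prove the deformation formulas for both halves of the Givental Lie algebra, that is, \cite[Theorems~6 and~12]{BPS2}, and then construct the local generator.

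\section{Basic concepts}\label{sec:basic}

Let $e_1,\dots,e_N$ be an orthonormal basis of a vector space with a scalar product, and let $\un=\sum_\alpha e_\alpha$. Greek indices run from $1$ to $N$, and the index $\un$ stands for the sum over all these values.

\subsection{The variational calculus}\label{sec:calculus}
A \emph{local function} is a power series in $\hbar$ each of whose coefficients depends on finitely many of the variables $v_{\alpha,n}$, $n\geq0$. Local functions form a ring $\cA$ with the derivation $\d_x=\sum v_{\alpha,n+1}\,\d/\d v_{\alpha,n}$. We write $v$ for the column $(v_{\alpha,0})$. A \emph{weak quasi-Miura transformation} is, for us, a column of local functions $w=v+O(\hbar)$. It can be inverted order by order in $\hbar$, so the $w_{\alpha,n}:=\d_x^nw_\alpha$ are a second system of coordinates. Below, $u$ stands for either $v$ or $w$.

Given a family of local functions $h_a$, we adjoin \emph{free} variables $\varphi_a$:
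\begin{equation}
\hA:=\cA[\varphi_a],\qquad \d_x\varphi_a:=h_a.
\end{equation}
We use matrices of pseudo-differential operators $\sum_nB_n\d_x^n$ with coefficients in $\hA$. Every identity is to be read modulo an arbitrary power of $\hbar$, so all operators have finite order. The formal adjoint $B^*$ includes the transposition of matrices. We write $B\circ C$ for a composition and $B(Y)$ for the value of a differential operator on $Y$.

The \emph{linearization} of a local function $f$ is the row of operators $D^u_f$ with the entries $\sum_n(\d f/\d u_{\gamma,n})\d_x^n$. We extend it to $\hA$ by
\begin{equation}
D^u_{\varphi_a}:=\d_x^{-1}\circ D^u_{h_a},\qquad D^u_{fg}=fD^u_g+gD^u_f.
\end{equation}
For a column $Y$ we obtain a square matrix $D^u_Y$. Put $L:=D^v_w$. For every $f\in\hA$ we have
\begin{equation}\label{eq:rules}
D^u_{\d_xf}=\d_x\circ D^u_f,\qquad D^v_f=D^w_f\circ L.
\end{equation}
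For local $f$, the first identity follows from $[\d/\d u_{\gamma,n},\d_x]=\d/\d u_{\gamma,n-1}$ (zero for $n=0$), and the second from the first and the chain rule. Both then hold for $f=\varphi_a$ by definition, and both pass to products.

A column $Y\in\hA^N$ defines a derivation $\pr^u_Y\colon\cA\to\hA$ by $\pr^u_Y(f):=D^u_f(Y)$. It commutes with $\d_x$. Hence its action on the coefficients of differential operators over $\cA$ obeys the Leibniz rule and commutes with taking adjoints. We define
\begin{align}
A&:=L\circ\d_x\circ L^*,\\
\Lambda(X)&:=D^w_X\circ A+A\circ(D^w_X)^*-\pr^w_X(A),\qquad X\in\hA^N.\label{eq:Lambda}
\end{align}
Thus $\Lambda(X)$ is minus the Lie derivative of $A$ along $X$. The first lemma is the usual covariance of the Lie derivative.

\begin{lemma}\label{lem:covariance}
For any $Y\in\hA^N$ we have
\begin{equation}
\Lambda(L(Y))=L\circ\bigl(D^v_Y\circ\d_x+\d_x\circ(D^v_Y)^*\bigr)\circ L^*.
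\end{equation}
\end{lemma}

\begin{proof}
Let $X=L(Y)=\sum(\d w/\d v_{\gamma,n})\,\d_x^nY_\gamma$. By~\eqref{eq:rules} we have $\pr^w_X=\pr^v_Y$ and
\[
\Lambda(X)=D^v_X\circ\d_x\circ L^*+L\circ\d_x\circ(D^v_X)^*-\pr^v_Y(L\circ\d_x\circ L^*).
\]
The second partial derivatives of $w$ are symmetric, so $D^v_X=L\circ D^v_Y+\pr^v_Y(L)$. On substituting this, the two terms with $\pr^v_Y(L)$ cancel the last summand.
\end{proof}

\begin{lemma}\label{lem:bilocal}
Let $k^{ab}=-k^{ba}$ be constants, finitely many of them nonzero. Let $\psi_a\in\hA$ be elements such that all $\rho_a:=\d_x\psi_a$ are local, and put $Q:=\sum k^{ab}(D^v_{\rho_a})^*(\psi_b)$. Then $\Lambda(L(\d_xQ))=0$.
\end{lemma}

\begin{proof}
For $Y=\d_xQ$ the middle factor in Lemma~\ref{lem:covariance} equals $\d_x\circ(D^v_Q-(D^v_Q)^*)\circ\d_x$. So it suffices to show that $D^v_Q$ is self-adjoint. We have $Q_\alpha=\sum k^{ab}(-\d_x)^m(\psi_b\,\d\rho_a/\d v_{\alpha,m})$, and~\eqref{eq:rules} gives
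\begin{gather*}
D^v_Q=H+\sum_{a,b}k^{ab}(D^v_{\rho_a})^*\circ\d_x^{-1}\circ D^v_{\rho_b},\\
H_{\alpha\beta}=\sum_{a,b,m,n}k^{ab}(-\d_x)^m\circ\psi_b\frac{\d^2\rho_a}{\d v_{\alpha,m}\d v_{\beta,n}}\d_x^n.
\end{gather*}
The matrix $H$ is visibly self-adjoint. So is the other summand, because both $k^{ab}$ and $\d_x^{-1}$ are skew.
\end{proof}

Informally, $Q$ is the variational gradient of the bilocal Hamiltonian $\frac12\sum k^{ab}\int\rho_a\,\d_x^{-1}\rho_b\,dx$.

\subsection{Cohomological field theories}
Let $Z=\exp(F/\hbar)$, $F=\sum_{g\geq0}\hbar^gF_g$, be the partition function of a cohomological field theory. More generally, $Z$ may be any tame partition function in the sense of~\cite{BPS1} that satisfies the string equation
\begin{equation}\label{eq:string}
\d_{\un,0}F=\sum_{\nu,\,d\geq0}t_{\nu,d+1}\d_{\nu,d}F+\frac12\sum_\alpha t_{\alpha,0}^2,\qquad \d_{\nu,d}:=\frac{\d}{\d t_{\nu,d}}.
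\end{equation}
The $F_g$ are analytic in the $t_{\alpha,0}$ and formal in the other variables. Neither semi-simplicity nor homogeneity is assumed.

Put $\d_x:=\d_{\un,0}$ and $v_{\alpha,n}:=\d_x^{n+1}\d_{\alpha,0}F_0$. Besides~\eqref{eq:string}, we use only the following standard facts, which are already needed to define the hierarchy (see~\cite{EguXio} and~\cite[Section~2.1]{BPS1}).
\begin{itemize}
\item The $v_{\alpha,n}$ are coordinates on the space of the variables $t$. So local functions, taken analytic in $v_{\alpha,0}$ and formal in $v_{\alpha,n}-\delta_{n,1}$ for $n\geq1$, form a subring of the ring of functions of $t$ and $\hbar$.
\item $(\d_{\mu,i}\d_{\nu,j}F_0)(t_0,t_1,\dots)=(\d_{\mu,i}\d_{\nu,j}F_0)(v,0,0,\dots)$.
\item For $g\geq1$, $F_g$ depends only on the $v_{\alpha,n}$ with $n\leq3g-2$. In particular, $G:=F-F_0$ is local.
\end{itemize}
If a vector field $E$ in the variables $t$ commutes with $\d_x$, then the chain rule reads
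\begin{equation}\label{eq:chain}
E(f)=D^v_f(E(v)),\qquad f\in\cA.
\end{equation}
The function $\d_{\mu,i}v_{\alpha,0}=\d_x\d_{\mu,i}\d_{\alpha,0}F_0$ is local, so $\d_{\mu,i}$ preserves $\cA$. Hence all derivatives of $F$ of order at least two are local.

\subsection{The hierarchy and its bracket}
From now on $a=(\mu,i)$ and $b=(\nu,j)$ with $i,j\geq-1$. For $i\geq0$ we put $\Phi_a:=\d_aF$. For $i=-1$ we put $\Phi_a:=t_{\mu,0}$ and $\d_a:=0$. Define the local functions
\begin{equation}
\Omega_{a;\beta,0}:=\d_{\beta,0}\Phi_a,\qquad
\Omega_{a;b;\beta,0}:=\d_a\d_b\d_{\beta,0}F,\qquad
h_a:=\Omega_{a;\un,0}=\d_x\Phi_a.
\end{equation}
These $h_a$ define the ring $\hA$. We denote by $\omega_a$ and $\omega_{ab}$ the columns with the entries $\Omega_{a;\beta,0}$ and $\Omega_{a;b;\beta,0}$. The superscript $[0]$ marks the same objects built from $F_0$. With $\nabla$ the gradient in the variables $v_{\alpha,0}$, we have
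\begin{equation}\label{eq:gradient}
\nabla h^{[0]}_{\mu,i+1}=\omega^{[0]}_{\mu,i}\quad(i\geq-1),\qquad \nabla h^{[0]}_{\mu,-1}=0.
\end{equation}
For $i\geq0$, apply $\d_{\beta,0}\d_{\mu,i+1}$ to the genus $0$ part of~\eqref{eq:string} and restrict to $t=(v,0,0,\dots)$. The other cases follow from $h^{[0]}_{\mu,0}=v_{\mu,0}$ and $h^{[0]}_{\mu,-1}=1$.

The Dubrovin--Zhang hierarchy is the system $\d_aw=\d_x\omega_a$ for the functions $w_\alpha:=\d_x\d_{\alpha,0}F$. The operator of its Poisson bracket is $A=L\circ\d_x\circ L^*$. If $\Gamma$ is the local column $(\d_{\alpha,0}G)$, then
\begin{equation}\label{eq:L}
w=v+\d_x\Gamma,\qquad L=1+\d_x\circ D^v_\Gamma.
\end{equation}
It follows that $A=L\circ(1-\d_x\circ(D^v_\Gamma)^*)\circ\d_x$ has no term of order zero, and we write $A^{\beta\xi}=\sum_{s\geq1}A^{\beta\xi}_s\d_x^s$.

\subsection{The Givental group}
Fix $\ell\geq1$ and matrices $r_\ell$, $s_\ell$ that are symmetric for odd $\ell$ and skew-symmetric for even $\ell$. Put $q_{\mu,d}:=t_{\mu,d}-\delta_{d,1}$. The elements $r_\ell z^\ell$ and $s_\ell z^{-\ell}$ of the Givental Lie algebra act on $Z$ by the operators~\cite{Giv,Lee}
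\begin{align}
\widehat{r_\ell}&=\sum_{\mu,\nu}(r_\ell)_{\mu\nu}\Bigl(\sum_{d\geq0}q_{\mu,d}\d_{\nu,d+\ell}
+\frac\hbar2\sum_{\substack{i+j=\ell-1\\ i,j\geq0}}(-1)^{i+1}\d_{\mu,i}\d_{\nu,j}\Bigr),\label{eq:r-hat}\\
\widehat{s_\ell}&=\sum_{\mu,\nu}(s_\ell)_{\mu\nu}\Bigl(\sum_{d\geq0}q_{\mu,d+\ell}\d_{\nu,d}
+\frac1{2\hbar}\sum_{\substack{i+j=\ell-1\\ i,j\geq0}}(-1)^{j}q_{\mu,i}q_{\nu,j}\Bigr).\label{eq:s-hat}
\end{align}
Replace $Z$ by $Z+\epsilon\,\widehat{r_\ell}Z$, where $\epsilon^2=0$. As in~\cite{BPS2}, the symbols $r[t].$, $r[v].$, and $r[w].$ denote the derivative in $\epsilon$ at fixed $t_{\alpha,n}$, $v_{\alpha,n}$, and $w_{\alpha,n}$, respectively. The notation for $\widehat{s_\ell}$ is analogous. We shall need the constants
\begin{equation}
c^{ab}:=(-1)^{i+1}(r_\ell)_{\mu\nu}\,\delta_{i+j,\ell-1},\qquad
k^{ab}:=(-1)^{i}(r_\ell)_{\mu\nu}\,\delta_{i+j,\ell}.
\end{equation}
Finitely many of them are nonzero. Since $(r_\ell)_{\nu\mu}=(-1)^{\ell+1}(r_\ell)_{\mu\nu}$, we have $c^{ba}=c^{ab}$ and $k^{ba}=-k^{ab}$.

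\section{Deformation of the quasi-Miura transformation}\label{sec:miura}

By the chain rule, the variation of the map $v\mapsto w$ is the column
\begin{equation}\label{eq:W}
W:=r[v].w=r[t].w-L(r[t].v).
\end{equation}
To compute it, put $\varphi^{[0]}_a:=\varphi_a-\d_aG$, so that $\d_x\varphi_a^{[0]}=h_a^{[0]}$, and define two columns in $\hA^N$:
\begin{equation}\label{eq:P}
P:=\sum_{a,b}c^{ab}\Bigl(\varphi_b\,\omega_a+\frac\hbar2\omega_{ab}\Bigr),\qquad
P^{[0]}:=\sum_{a,b}c^{ab}\varphi^{[0]}_b\omega^{[0]}_a.
\end{equation}

\begin{lemma}\label{lem:W}
We have $W=\d_xU$ for a local column $U$, and the equality $W=\d_xP-L(\d_xP^{[0]})$ holds in $\hA^N$.
\end{lemma}

\begin{proof}
Let $\ev$ be the substitution $\varphi_a\mapsto\Phi_a$. It commutes with $\d_x$, is the identity on $\cA$, and sends $\varphi_a^{[0]}$ to $\Phi_a^{[0]}$. Equation~\eqref{eq:r-hat} says that
\[
r[t].F=E(F)+\frac12\sum_{a,b}c^{ab}(\Phi_a\Phi_b+\hbar\,\d_a\d_bF),
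\]
where $E:=\sum_{\mu,\nu}\sum_{d\geq1}(r_\ell)_{\mu\nu}q_{\mu,d}\d_{\nu,d+\ell}$ commutes with every $\d_{\beta,0}$. Therefore $r[t].w=E(w)+\ev(\d_xP)$, and in genus $0$, $r[t].v=E(v)+\ev(\d_xP^{[0]})$. By~\eqref{eq:chain} we have $E(w)=L(E(v))$, so $E$ drops out of~\eqref{eq:W} and $W=\ev\bigl(\d_xP-L(\d_xP^{[0]})\bigr)$.

By~\eqref{eq:L}, the argument of $\ev$ here is $\d_xU$, where
\[
U:=P-P^{[0]}-D^v_\Gamma(\d_xP^{[0]}).
\]
All $\d_x\varphi_b$ are local, so $U$ has degree at most one in the variables $\varphi$, and the coefficient of $\varphi_b$ is
\[
\sum_ac^{ab}\bigl(\omega_a-\omega_a^{[0]}-D^v_\Gamma(\d_x\omega_a^{[0]})\bigr)
=\sum_ac^{ab}\bigl(\d_a\Gamma-D^v_\Gamma(\d_av)\bigr).
\]
This vanishes by~\eqref{eq:chain}. Thus $U$ is local and $W=\ev(\d_xU)=\d_xU$.
\end{proof}

The deformed transformation is $v\mapsto w+\epsilon W$ with $W$ local, so $r[v].L=D^v_W=D^w_W\circ L$. Passing from fixed $v$ to fixed $w$ gives $r[w].L=D^w_W\circ L-\pr^w_W(L)$. Consequently,
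\begin{equation}\label{eq:rA}
r[w].A=(r[w].L)\circ\d_x\circ L^*+L\circ\d_x\circ(r[w].L)^*=\Lambda(W).
\end{equation}
This step uses nothing about the deformation except the locality of $W$.

\section{The deformation formula}\label{sec:formula}

We use the operators
\begin{equation}
\T_{\gamma,n}:=\sum_{p\geq n}\binom pn(-\d_x)^{p-n}\circ\frac{\d}{\d w_{\gamma,p}},\qquad \delta_\gamma:=\T_{\gamma,0}.
\end{equation}
We set every $\Omega$ with an index $i<-1$ or $j<-1$ equal to zero. Together with $\Omega_{\mu,-1;\beta,0}=\delta_{\mu\beta}$, this agrees with the convention of~\cite{BPS2} for negative indices. Here are the twelve terms of~\cite{BPS1}, numbered as in~\cite{BPS2}, with some summation indices renamed:
\begin{align}
&\Omega_{\nu,j;\un,0}\sum_{n\geq0}\frac{\d\Omega_{\mu,i;\beta,0}}{\d w_{\gamma,n}}\d_x^n\circ A^{\gamma\xi},\tag{I}\\
&-\sum_{0\leq m\leq n}\binom{n+1}{m}(\d_x^{n-m}\Omega_{\nu,j;\un,0})(\d_x^m\Omega_{\mu,i;\gamma,0})\frac{\d A^{\beta\xi}}{\d w_{\gamma,n}},\tag{II}\\
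&\sum_{0\leq m<s}A_s^{\beta\gamma}\d_x^{s-1-m}\circ\Omega_{\nu,j;\un,0}\,\d_x^m\circ\sum_{n\geq0}(\T_{\gamma,n}\Omega_{\mu,i;\xi,0})(-\d_x)^{n+1},\tag{III}\\
&\Omega_{\nu,j;\beta,0}\sum_{n\geq0}\frac{\d\Omega_{\mu,i;\un,0}}{\d w_{\gamma,n}}\d_x^n\circ A^{\gamma\xi},\tag{IV}\\
&A^{\beta\gamma}\circ\sum_{0\leq m\leq n}\tbinom nm(\T_{\gamma,n+1}\Omega_{\nu,j;\un,0})\bigl((-\d_x)^{n-m}\Omega_{\mu,i;\xi,0}\bigr)(-\d_x)^{m+1},\tag{V}\\
&-A^{\beta\gamma}\circ\sum_{0\leq m\leq n}\tbinom{n+1}m\bigl((-\d_x)^{n-m}\Omega_{\nu,j;\un,0}\bigr)(\T_{\gamma,n+1}\Omega_{\mu,i;\xi,0})(-\d_x)^{m+1},\tag{VI}\\
&\sum_{0\leq m<s}\binom smA_s^{\beta\gamma}(\d_x^m\delta_\gamma\Omega_{\nu,j;\un,0})\,\d_x^{s-1-m}\circ\Omega_{\mu,i;\xi,0}\,\d_x,\tag{VII}\\
&-(\d_x\Omega_{\nu,j-1;\beta,0})\sum_{0\leq m<n}\Bigl((-\d_x)^m\frac{\d\Omega_{\mu,i+1;\un,0}}{\d w_{\gamma,n}}\Bigr)\d_x^{n-1-m}\circ A^{\gamma\xi},\tag{VIII}\\
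&-(\d_x\Omega_{\nu,j-1;\beta,0})\sum_{0\leq m\leq s-2}\bigl((-\d_x)^m(A_s^{\gamma\xi}\,\delta_\gamma\Omega_{\mu,i+1;\un,0})\bigr)\d_x^{s-1-m},\tag{IX}\\
&\frac\hbar2\,\d_x\circ\sum_{n\geq0}\frac{\d\Omega_{\mu,i;\nu,j;\beta,0}}{\d w_{\gamma,n}}\d_x^n\circ A^{\gamma\xi},\tag{X}\\
&\frac\hbar2\,A^{\beta\gamma}\circ\sum_{n\geq0}(\T_{\gamma,n}\Omega_{\mu,i;\nu,j;\xi,0})(-\d_x)^{n+1},\tag{XI}\\
&-\frac\hbar2\sum_{n\geq0}(\d_x^{n+1}\Omega_{\mu,i;\nu,j;\gamma,0})\frac{\d A^{\beta\xi}}{\d w_{\gamma,n}}.\tag{XII}
\end{align}

\subsection{The $r$-deformation formula}

\begin{theorem}\label{thm:r}
The variation~\eqref{eq:rA} of the bracket is given by
\begin{equation}\label{eq:main}
r[w].A^{\beta\xi}=\sum_{\substack{i+j=\ell-1\\ i,j\in\mathbb Z}}\ \sum_{\mu,\nu,\gamma}(-1)^{i+1}(r_\ell)_{\mu\nu}
\bigl[\mathrm{(I)}+\mathrm{(II)}+\dots+\mathrm{(XII)}\bigr].
\end{equation}
\end{theorem}

We first prove a closed form of this formula and then expand it.

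\subsection{Truncation}
Write a pseudo-differential operator over $\hA$ with its coefficients on the left, and define
\begin{equation}
\pi\Bigl(\sum_nB_n\d_x^n\Bigr):=\sum_{n\geq1}B_n\big|_{\varphi=0}\,\d_x^n.
\end{equation}
This makes sense because the $\varphi_a$ are free variables. The map $\pi$ commutes with left multiplication by local functions. It kills every operator of the form $\varphi_bB$ and every operator of order at most zero. It fixes the differential operators over $\cA$ that have no term of order zero, such as (I)--(XII).

\begin{lemma}\label{lem:closed}
We have $r[w].A=\Lambda(\d_xP)=\pi\bigl(\Lambda(\d_xP)\bigr)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:gradient}, $P^{[0]}=\sum k^{ab}\varphi_b^{[0]}\nabla h_a^{[0]}$. As $h_a^{[0]}$ depends only on $v$, this is the column $Q$ of Lemma~\ref{lem:bilocal} for $\psi_a=\varphi_a^{[0]}$. So $\Lambda(L(\d_xP^{[0]}))=0$, and~\eqref{eq:rA} and Lemma~\ref{lem:W} give $r[w].A=\Lambda(W)=\Lambda(\d_xP)$.

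On the other hand, $W=\d_xU$ with $U$ local, so
\[
\Lambda(W)=D^w_W\circ A-A\circ(D^w_U)^*\circ\d_x-\pr^w_W(A).
\]
Each summand is a differential operator over $\cA$ with no term of order zero. Hence $\pi$ fixes $\Lambda(W)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:r}}
By Lemma~\ref{lem:closed}, we only have to apply $\pi$ to each of the three summands of~\eqref{eq:Lambda} for $X=\d_xP$. We write $D$ for $D^w$, look at the entry $(\beta,\xi)$, and omit the sums $\sum_{a,b}c^{ab}$ and $\sum_\gamma$. By~\eqref{eq:P},
\begin{equation}\label{eq:DX}
D_X=\d_x\circ\Bigl(\varphi_bD_{\omega_a}+\omega_a\d_x^{-1}\circ D_{h_b}+\frac\hbar2D_{\omega_{ab}}\Bigr).
\end{equation}
We use two forms of the Leibniz rule for a local function $f$:
\begin{align}
(D_f^*)_\gamma&=\sum_{n\geq0}(\T_{\gamma,n}f)(-\d_x)^n,\label{eq:adjoint}\\
\d_x^{-1}\circ f\d_x^n&=\sum_{0\leq m<n}\bigl((-\d_x)^mf\bigr)\d_x^{n-1-m}+\d_x^{-1}\circ\bigl((-\d_x)^nf\bigr).\label{eq:parts}
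\end{align}
The second one is obtained by iterating $\d_x^{-1}\circ f\d_x=f-\d_x^{-1}\circ(\d_xf)$.

\medskip\noindent\emph{The summand $-\pr^w_X(A)$.} It equals
\[
-\sum_{n\geq0}\d_x^{n+1}\Bigl(\varphi_b\,\Omega_{a;\gamma,0}+\frac\hbar2\Omega_{a;b;\gamma,0}\Bigr)\cdot\frac{\d A^{\beta\xi}}{\d w_{\gamma,n}}.
\]
The map $\pi$ removes the term in which $\varphi_b$ is not differentiated, and leaves (II) and (XII).

\medskip\noindent\emph{The summand $D_X\circ A$.} Move the leftmost $\d_x$ in~\eqref{eq:DX} past $\varphi_b$ and $\omega_a$, and use $c^{ab}=c^{ba}$ to exchange $a$ and $b$ in the middle term. We get
\[
\Bigl(\varphi_b\,\d_x\circ D_{\omega_a}+h_bD_{\omega_a}+\omega_bD_{h_a}+\frac\hbar2\d_x\circ D_{\omega_{ab}}
+(\d_x\omega_b)\,\d_x^{-1}\circ D_{h_a}\Bigr)\circ A.
\]
The first term is killed by $\pi$, and the next three are (I), (IV), and (X). For the last one, \eqref{eq:parts} gives
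\begin{align*}
(\d_x^{-1}\circ D_{h_a}\circ A)_\xi={}&\sum_{0\leq m<n}\Bigl((-\d_x)^m\frac{\d h_a}{\d w_{\gamma,n}}\Bigr)\d_x^{n-1-m}\circ A^{\gamma\xi}\\
&+\sum_{s\geq1}\d_x^{-1}\circ(A_s^{\gamma\xi}\,\delta_\gamma h_a)\,\d_x^s.
\end{align*}
By~\eqref{eq:parts} again, $\pi$ sends the second line to
\[
\sum_{0\leq m\leq s-2}\bigl((-\d_x)^m(A_s^{\gamma\xi}\,\delta_\gamma h_a)\bigr)\d_x^{s-1-m}.
\]
Multiply by $\d_x\Omega_{b;\beta,0}$ and replace $(i,j)$ by $(i+1,j-1)$, which changes the sign of $c^{ab}$. The result is (VIII) and (IX).

\medskip\noindent\emph{The summand $A\circ D_X^*$.} By~\eqref{eq:DX} it equals
\[
A\circ\Bigl(D_{\omega_a}^*\circ\varphi_b+D_{h_b}^*\circ(-\d_x)^{-1}\circ\omega_a^t+\frac\hbar2D_{\omega_{ab}}^*\Bigr)\circ(-\d_x).
\]
Expand the three adjoints by~\eqref{eq:adjoint}. The third term is then (XI).

In the first term we move $\varphi_b$ to the far left, where $\pi$ kills it. It passes first through $D^*_{\omega_a}$ and then through $A$. The corresponding commutators
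\begin{align*}
[(-\d_x)^{n+1},\varphi_b]&=-\sum_{m=0}^n\binom{n+1}m\bigl((-\d_x)^{n-m}h_b\bigr)(-\d_x)^m,\\
[\d_x^s,\varphi_b]&=\sum_{m=0}^{s-1}\d_x^{s-1-m}\circ h_b\,\d_x^m
\end{align*}
give (VI) and (III), respectively.

The second term is
\[
A^{\beta\gamma}\circ\sum_{n\geq0}(\T_{\gamma,n+1}h_b)(-\d_x)^n\circ\Omega_{a;\xi,0}\,(-\d_x)
+A^{\beta\gamma}\circ(\delta_\gamma h_b)\,\d_x^{-1}\circ\Omega_{a;\xi,0}\,\d_x.
\]
Its first part is (V), by the binomial expansion of $(-\d_x)^n\circ\Omega_{a;\xi,0}$. Its second part equals
\[
\sum_{0\leq m\leq s}\binom smA_s^{\beta\gamma}(\d_x^m\delta_\gamma h_b)\,\d_x^{s-1-m}\circ\Omega_{a;\xi,0}\,\d_x.
\]
The terms with $m=s$ have order at most zero and are killed by $\pi$. The others form (VII). This proves Theorem~\ref{thm:r}.\qed

\subsection{The $s$-deformation formula}

\begin{theorem}\label{thm:s}
For $\ell\geq2$ we have $s[w].A=0$. For $\ell=1$ we have
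\begin{equation}
s[w].A=-\sum_\gamma(s_1)_{\gamma,\un}\frac{\d A}{\d w_{\gamma,0}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $E$ be the vector field part of~\eqref{eq:s-hat}. It commutes with every $\d_{\beta,0}$. Hence $s[t].w=E(w)+\sigma$ and $s[t].v=E(v)+\sigma$, where the constant column $\sigma_\gamma:=\delta_{\ell,1}(s_1)_{\gamma,\un}$ comes from the quadratic part. By~\eqref{eq:chain}, the column $s[v].w=s[t].w-L(s[t].v)$ equals $\sigma-L(\sigma)$, which is local. As in~\eqref{eq:rA}, we obtain $s[w].A=\Lambda(\sigma)-\Lambda(L(\sigma))$. The linearizations of $\sigma$ vanish, so $\Lambda(\sigma)=-\pr^w_\sigma(A)$, and $\Lambda(L(\sigma))=0$ by Lemma~\ref{lem:covariance}.
\end{proof}

\subsection{A local generator}
We end with a consequence that is not needed for the theorems. The $r$-deformation of $A$ is generated by $W$, whose expression involves $L$, and also by $\d_xP$, which is nonlocal. A second use of Lemma~\ref{lem:bilocal} gives a generator with neither defect.

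\begin{corollary}
The column
\begin{equation}\label{eq:K}
K:=\d_xP-\sum_{a,b}k^{ab}\bigl(A\circ(D^w_{h_a})^*\bigr)(\varphi_b)
\end{equation}
is local, and $r[w].A=D^w_K\circ A+A\circ(D^w_K)^*-\pr^w_K(A)$.
\end{corollary}

\begin{proof}
Let $Q$ be the column of Lemma~\ref{lem:bilocal} for $\psi_a=\varphi_a$. By~\eqref{eq:rules}, $K=\d_xP-L(\d_xQ)$, so $\Lambda(K)=\Lambda(\d_xP)=r[w].A$. Since $h_a=h_a^{[0]}+\d_x\d_aG$, the coefficient of $\varphi_b$ in $Q$ is $\sum_ak^{ab}(D^v_{h_a})^*(1)=\sum_ak^{ab}\nabla h_a^{[0]}$. It is the same as in $P^{[0]}$. Therefore $Q-P^{[0]}$ is local, and so is $K=W-L(\d_x(Q-P^{[0]}))$.
\end{proof}

One can thus compute $K$ by expanding~\eqref{eq:K} and setting $\varphi=0$. In particular, if the functions $\Omega$ and the coefficients of $A$ are polynomial in the $w_{\alpha,n}$, $n\geq1$, in each order of $\hbar$, then so is $K$. In that case the twelve terms are the effect on $A$ of the infinitesimal Miura transformation $w\mapsto w+\epsilon K$.

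\end{document}
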